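\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\gd}{\mathsf{d}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gD}{\mathsf{D}}

\title{Polyominoes of Every Large Even Area\\ Folding into Six Distinct Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polyomino that folds along its grid lines into a box has even area.
Demaine et al.\ recently found polyominoes of area $268+90r$ that fold into five distinct boxes.
We prove that every sufficiently large even integer is the area of a polyomino that folds into six distinct boxes.
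Thus, for up to six boxes, parity is the only restriction on the area, apart from finitely many exceptions.
The proof combines a flexible family of nets with the recently established zero-free half-plane for Dirichlet $L$-functions.
We also show that, for each fixed $h$, almost every box of size $h\times b\times c$ shares a polyomino net with five other boxes.
\end{abstract}

\section{Introduction}

The same sheet of paper can sometimes be folded into several different polyhedra.
A well-studied instance in computational origami asks for a polyomino that folds along its grid lines into several noncongruent boxes with integer sides.
The first examples for two boxes are due to Biedl et al.~\cite{Biedl}; see also \cite[Chapter 25]{DO}.
Infinite families were given by Mitani and Uehara~\cite{MU} for two boxes and by Shirakawa and Uehara~\cite{SU} for three.
Three boxes can share a net of area $106$~\cite{T106}, but not one of area at most $58$~\cite{Qian}.
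Boxes of volume zero behave differently: any number of them can share a net~\cite{Abel}, even on the unit grid~\cite{Takenov}.

The closest work to ours is that of Demaine, Shirakawa, Silverstein, Silverstein, Tardibuono, and Uehara~\cite{DSSSTU}.
They found a net of area $178$ for four boxes and a net of area $358$ for five boxes, and extended both to infinite families.
Their four-box nets have areas $2(abpq-1)$ with $a,b,p,q>1$, which excludes, for example, every $n$ such that $n/2+1$ is prime.
Their five-box nets arise by stretching a single example, and have areas $268+90r$.

We determine which areas occur, up to a finite set, and we do so for six boxes.

\begin{theorem}\label{th:area}
For every sufficiently large even integer $n$, some polyomino of area $n$ folds into six distinct boxes.
\end{theorem}

No odd area can occur, since an $a\times b\times c$ box has area $2(ab+bc+ca)$.
The proof uses one deep result, the zero-free half-plane for Dirichlet $L$-functions from the recent preprint~\cite{QRH}, which we state as Theorem~\ref{th:qrh}.
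Without it, we obtain the same conclusion for all but $X^{1/2+o(1)}$ even integers up to $X$ (Proposition~\ref{pr:sieve}).

We can also prescribe one of the boxes instead of the area. This part does not use~\cite{QRH}.

\begin{theorem}\label{th:box}
(1) Fix an integer $h\ge1$. For all but $o(X^2)$ pairs of positive integers $b,c\le X$, the box of size $h\times b\times c$ is one of six distinct boxes with a common polyomino net.
(2) Allow real side lengths. Every box whose longest side is at least $1155$ times its shortest side is one of six distinct boxes folded from one orthogonal polygon.
\end{theorem}

Section~\ref{sec:six} constructs a seven-parameter family of six-box nets, of area $2(pqrs\,\alpha\beta-h^2)$, and proves Theorem~\ref{th:box}.
Section~\ref{sec:area} shows that every large even integer has this form with admissible parameters.
No computer search is involved.

\section{Preliminaries}

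All our polyominoes are bounded by a simple closed grid path, so they have no holes, slits, or corner contacts.
Their unit squares are called \emph{cells}.
A polygon \emph{folds into} a box, or is a \emph{net} of it, if a continuous piecewise isometry maps it onto the surface of the box and is injective on its interior.
For a polyomino we require in addition that the box has integer sides and that cells go to unit squares of the box.
Boxes have positive volume, and \emph{distinct} means noncongruent.

Fix $A,B>h>0$, and let $Z$ be a translate of the lattice $L=A\Z\times B\Z$.
Let $\Gamma_Z$ be the group generated by the half-turns about the points of $Z$. It consists of these half-turns and the translations by $2L$.
The open axis-parallel $h\times h$ squares centered at the points of $Z$ are the \emph{holes}, and $\Omega_Z$ is the plane with the holes removed.
The quotient $\R^2/\Gamma_Z$ is a doubly covered $A\times B$ rectangle (see, e.g., \cite{Takenov}).
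Removing its corners gives a box, as observed in~\cite{DSSSTU}. We use this observation in the following form.

\begin{lemma}\label{lem:fold}
If the images of a polygon $P$ under $\Gamma_Z$ tile $\Omega_Z$, then $P$ folds into the box of size $h\times(A-h)\times(B-h)$.
The creases lie on the lines containing the sides of the holes.
\end{lemma}

\begin{proof}
Assume $Z=L$. Let $\xi_A$ be the $2A$-periodic function whose value at $x\in[-A,A]$ is the point of $[h/2,A-h/2]$ nearest to $|x|$.
Let $\zeta_A(x)=x$ on $[-h/2,h/2]$ and $\zeta_A(x)=h/2$ on $[h/2,A-h/2]$, and extend by $\zeta_A(x+A)=-\zeta_A(x)$.
Since $\xi_A$ is even and $\zeta_A$ is odd, the continuous map
\[
(x,y)\longmapsto\bigl(\xi_A(x),\ \xi_B(y),\ \tfrac2h\,\zeta_A(x)\zeta_B(y)\bigr)
\]
is $\Gamma_Z$-invariant.
The lines in the statement cut $\Omega_Z$ into rectangles, which form six orbits.
The map sends each rectangle isometrically onto a face of $[h/2,A-h/2]\times[h/2,B-h/2]\times[-h/2,h/2]$, with one orbit for each face.
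Its restriction to $P$ is the required folding.
\end{proof}

To verify the hypothesis we use a version of Conway's tiling criterion (see~\cite{Sch}) that allows for the holes.
Take $h=1$ and center the cells at the integer points.
We regard a grid path as a \emph{chain}: a formal sum of directed edges, in which opposite edges cancel.

\begin{lemma}\label{lem:conway}
Let $A,B\ge2$ be integers, let $Z\subset\Z^2$, and let $z_1,\dots,z_4$ represent the four classes of $Z$ modulo $2L$.
Let $\tau_i$ be the half-turn about $z_i$, and let $t_i$ run clockwise along two consecutive sides of the cell at $z_i$.
Suppose that a polyomino $P$ has area less than $4AB-2$ and that its counterclockwise boundary is
\[
\partial P=\sum_{i=1}^4\gamma_i(\pi_i-\tau_i\pi_i+t_i)
\]
for some chains $\pi_i$ and some $\gamma_i\in\Gamma_Z$. Then the images of $P$ under $\Gamma_Z$ tile $\Omega_Z$.
\end{lemma}

\begin{proof}
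Sum $\gamma\,\partial P$ over all $\gamma\in\Gamma_Z$; the sum is locally finite.
The terms involving $\pi_i$ cancel. Since $t_i+\tau_it_i$ is the clockwise boundary of the cell at $z_i$, what remains is the clockwise boundary of every hole, taken once.
Hence the images of $P$ together with the holes cover all cells the same number of times.
Averaging over a $2A\times2B$ period shows that this positive integer is $(2\operatorname{area}(P)+4)/(4AB)$, which is less than $2$.
\end{proof}

\section{Polyominoes that fold into six boxes}\label{sec:six}

Throughout this section, $p,q,r,s\ge3$ are pairwise relatively prime odd integers, and
\[
Q=pqrs,\qquad (d_1,\dots,d_6)=(1,\ p,\ q,\ pq,\ r,\ qs).
\]
Our goal is the following lemma. The polynomial dependence on $Q$ is needed in Section~\ref{sec:area}.

\begin{lemma}\label{lem:family}
There is an absolute constant $K$ such that, for all positive integers $h,\alpha,\beta$ with $\alpha,\beta\ge h+Q^K$, some polyomino of area $2(Q\alpha\beta-h^2)$ folds into all the boxes
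\begin{equation}\label{eq:boxes}
h\times(d_i\alpha-h)\times(Q\beta/d_i-h),\qquad i=1,\dots,6.
\end{equation}
For all real $\alpha,\beta>h>0$, the same holds with an orthogonal polygon.
The six boxes are distinct unless $Q\beta/\alpha=d_id_j$ for some $i\ne j$.
\end{lemma}

\subsection{Basic ideas}

The four-box strips of~\cite{DSSSTU} carry notches and protrusions on their boundary. In each folding all of them fit together, except for four notches that form the corners of the box.
We keep this mechanism, and encode the boundary as a word in a free group.
A generator stands for a notch and its inverse for a protrusion.
A folding then corresponds to a factorization of the word into four conjugates of generators.

For odd $k=2j+1$, put
\[
F_k(x,y)=(yx^{-1})^j\,y\,(yx^{-1})^{-j},\qquad G_k(x,y)=(x^{-1}y)^j\,x\,(x^{-1}y)^{-j}.
\]
Regrouping the letters gives the identity
\begin{equation}\label{eq:id}
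F_k(x,y)\,x=y\,G_k(x,y).
\end{equation}
If $x$ and $y$ are half-turns with centers $\bar x$ and $\bar y$, then $yx^{-1}$ is the translation by $2(\bar y-\bar x)$. Hence $F_k(x,y)$ and $G_k(x,y)$ are half-turns with centers
\begin{equation}\label{eq:centers}
\bar x+k(\bar y-\bar x)\qquad\text{and}\qquad\bar y-k(\bar y-\bar x).
\end{equation}

We first work in auxiliary coordinates, and choose the grid later. Let
\[
e=(1,-1),\quad e'=(-1,-1),\quad U=q(e-e'),\quad u=U/p,\quad v=e/r,\quad w=e'/s.
\]
The free group on $\ga,\gb,\gc,\gd$ acts on the plane, the generators acting as the half-turns about $0,u,v,w$, respectively.
Define
\[
\gC=F_r(\ga,\gc),\qquad \gD=F_s(\ga,\gd),\qquad
W=\gC\cdot G_q(\gD,\gC)\cdot\ga\cdot G_p(\gb,\ga).
\]
The centers of $\gC$ and $\gD$ are $e$ and $e'$.
From now on $F_p,G_p$ have arguments $(\gb,\ga)$, and $F_q,G_q$ have arguments $(\gD,\gC)$. We also write $G_r=G_r(\ga,\gc)$ and $G_s=G_s(\ga,\gd)$.
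By \eqref{eq:id},
\[
\ga\,G_p=F_p\,\gb,\qquad \gC\,G_q=F_q\,\gD,\qquad \gC\,\ga=\gc\,G_r,\qquad \gD\,\ga=\gd\,G_s.
\]
These give the six factorizations $W=g_1g_2g_3g_4$ in Table~\ref{tab:six}.
Every factor is a conjugate of a generator, and its center is found from \eqref{eq:centers}.
In each row the four centers form a parallelogram, and $L_i$ denotes the lattice generated by its sides.
In particular, $W$ acts as the identity.

\begin{table}[htbp]
\centering
$\begin{array}{c|l|l|l}
i & g_1\cdot g_2\cdot g_3\cdot g_4 & \text{centers} & L_i\\ \hline
1 & \gC\cdot G_q\cdot\ga\cdot G_p & e,\ \ e-U,\ \ 0,\ \ U & \langle U,\ e\rangle\\
2 & \gC\cdot G_q\cdot F_p\cdot\gb & e,\ \ e-U,\ \ u-U,\ \ u & \langle U,\ e-u\rangle\\
3 & F_q\cdot\gD\cdot\ga\cdot G_p & e'+U,\ \ e',\ \ 0,\ \ U & \langle U,\ e'\rangle\\
4 & F_q\cdot\gD\cdot F_p\cdot\gb & e'+U,\ \ e',\ \ u-U,\ \ u & \langle U,\ e'-u\rangle\\
5 & \gc\cdot G_r\cdot(\ga^{-1}G_q\,\ga)\cdot G_p & v,\ \ v-e,\ \ U-e,\ \ U & \langle e,\ U-v\rangle\\
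6 & F_q\cdot\gd\cdot G_s\cdot G_p & e'+U,\ \ w,\ \ w-e',\ \ U & \langle e',\ U-w\rangle
\end{array}$
\caption{Six factorizations of $W$.}\label{tab:six}
\end{table}

Next we draw $W$. Suppose that we are given a base point $o$ and, for each letter $x$ (a generator or its inverse), a path from $o$ to $x(o)$.
The \emph{drawing} of a word $x_1\cdots x_N$ is the path whose $i$th piece is the image under $x_1\cdots x_{i-1}$ of the path of $x_i$.
For the \emph{straight drawing}, we take $o=(0,-\eta)$ with $\eta=1/(rs)$, and use line segments.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=0.6,yscale=1.1]
\filldraw[fill=gray!20] (0,-0.06)
 \foreach \i in {1,...,5}{
   -- ++(2/7,-2/7+0.12)
   \foreach \j in {1,...,6}{ -- ++(0,-0.12) -- ++(2/7,-2/7+0.12)}
   -- ++(2/11,2/11-0.12)
   \foreach \j in {1,...,10}{ -- ++(0,0.12) -- ++(2/11,2/11-0.12)}}
 \foreach \i in {1,2,3}{ -- ++(0,0.12) -- ++(-20/3,-0.12)} -- cycle;
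\node[left] at (0,-0.06) {$o$};
\end{tikzpicture}
\caption{The straight drawing of $W$ for $(p,q,r,s)=(3,5,7,11)$, with $\eta$ enlarged.}\label{fig:straight}
\end{figure}

\begin{lemma}\label{lem:straight}
The straight drawing of $W$ is the counterclockwise boundary of a simple polygon $P_0$ of area $4q$.
\end{lemma}

\begin{proof}
With the signs of the letters ignored, we have $\gC=(\gc\ga)^{r-1}\gc$, $\gD=(\gd\ga)^{s-1}\gd$, and $W=(\gC\gD)^q(\ga\gb)^p$.
The $i$th segment has vector $(-1)^{i-1}\,2(\bar x_i-o)$.
Thus a block $\gC$ alternates between the steps $(2/r,\,2\eta-2/r)$ and $(0,-2\eta)$. It descends strictly, with total displacement $(2,\,2\eta-2)$.
A block $\gD$ alternates between $(2/s,\,2/s-2\eta)$ and $(0,2\eta)$. It ascends strictly, with total displacement $(2,\,2-2\eta)$.
So $(\gC\gD)^q$ is a simple zigzag from $o$ to $o+(4q,0)$. It lies below height $-\eta$, except at the points $(4i,-\eta)$ for $0\le i\le q$.

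The part $(\ga\gb)^p$ returns to $o$ by alternating between $(0,2\eta)$ and $(-4q/p,\,-2\eta)$.
It lies above height $-\eta$, except at the points $(4qj/p,-\eta)$ for $0\le j\le p$.
Since $\gcd(p,q)=1$, the two parts meet only at their ends (Figure~\ref{fig:straight}).
The upper part has average height $0$. The lower part has average height $-1$, because each block is centrally symmetric about a point at that height.
\end{proof}

\subsection{Choosing the grid}

Lemma~\ref{lem:fold} requires rectangular lattices. One change of coordinates achieves this for all six.
Let $u_0=u/q$, so that $e-e'=pu_0$ and $U=pq\,u_0$, and let $\Lambda=\langle u_0,v,w\rangle$.
This lattice contains all the centers, and $2\Z^2\subset\Lambda\subset Q^{-1}\Z^2$.

\begin{lemma}\label{lem:basis}
The lattice $\Lambda$ has a positively oriented basis $f,g$, with entries of size $Q^{O(1)}$, such that $L_i=\langle d_if,\ (Q/d_i)g\rangle$ for $i=1,\dots,6$.
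\end{lemma}

\begin{proof}
Modulo $\langle u_0,e\rangle$, the vectors $v=e/r$ and $w=(e-pu_0)/s$ have orders $r$ and $s$.
So $\langle u_0,e\rangle$ has index $rs$ in $\Lambda$, and $L_1$ has index $Q$.
Every $L_i$ has determinant $2q$, so every $L_i$ has index $Q$.

For $k\in\{p,q,r,s\}$, define $f_k$ and $g_k$ as follows.
\[
\begin{array}{c|cc|l}
k & f_k & g_k & \text{relations in }\Lambda/k\Lambda\\ \hline
p & e & e-u & U=0,\quad e=e'=rv=sw\\
q & e & e' & U=u=0,\quad e=rv,\quad e'=sw\\
r & u_0 & U-v & e=0,\quad e'=sw=-pu_0\\
s & u_0 & U-w & e'=0,\quad e=rv=pu_0
\end{array}
\]
The other three parameters are invertible modulo $k$.
It follows that $f_k,g_k$ generate $\Lambda/k\Lambda\cong(\Z/k\Z)^2$, and so form a basis of it.
The relations also show that the image of $L_i$ is $\langle g_k\rangle$ if $k\mid d_i$, and $\langle f_k\rangle$ otherwise.

Fix a positively oriented basis of $\Lambda$ with entries in $[0,2]$.
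Multiply each $g_k$ by a unit so that $(f_k,g_k)$ has determinant $1$ in this basis.
The Chinese remainder theorem combines the four pairs into one matrix in $\mathrm{SL}_2(\Z/Q\Z)$.
This matrix lifts to $\mathrm{SL}_2(\Z)$ with entries $O(Q^3)$.
Indeed, write its first column as $(x,y)$ with $1\le x,y\le Q$, and let $t$ be the product of the primes dividing $x$ but not $y$.
Then $(x,y+tQ)$ is primitive. Complete it to a matrix in $\mathrm{SL}_2(\Z)$ with entries $O(Q^2)$, and correct the second column by adding at most $Q$ copies of the first.

The lift gives a basis $f,g$. By the above, the $f$-coordinate of each vector of $L_i$ is divisible by $d_i$, and its $g$-coordinate is divisible by $Q/d_i$.
Since $L_i$ has index $Q$, the lemma follows.
\end{proof}

For example, if $(p,q,r,s)=(3,5,7,11)$, there is such a basis in which $u_0=(26,-13321)$, $v=(19,-9735)$, and $w=(5,-2562)$.

\subsection{From the polygon to a polyomino}

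Let $M$ be a positive even integer. Apply the linear map sending $f,g$ to $(M,0),(0,M)$, and keep the names of all objects.
All centers now lie in $M\Z^2$, we have $L_i=d_iM\Z\times(Q/d_i)M\Z$, and $P_0$ has area $2QM^2$.
Let $Z_i$ be the translate of $L_i$ containing the centers in row $i$ of Table~\ref{tab:six}.
As before, cells are centered at the integer points.

\begin{lemma}\label{lem:grid}
For some even $M\le Q^{O(1)}$, there is a polyomino $P$ whose images under $\Gamma_{Z_i}$ tile $\Omega_{Z_i}$, with $h=1$, for each $i=1,\dots,6$.
\end{lemma}

\begin{proof}
For a generator $x$, call the segment $[o,\bar x]$ its \emph{arm}. The four arms have different directions.
The midpoint of each side of $P_0$ is a center, and divides the side into two \emph{half-sides}, which are images of an arm.
Since $o=(e+e')/(2rs)$, all their endpoints lie in $\frac{M}{2Q}\Z^2$, and the perimeter of $P_0$ is at most $MQ^{O(1)}$.
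An integer point not on a segment of length $\lambda$ with integer endpoints is at distance at least $1/\lambda$ from it.
So if $M$ exceeds a suitable fixed power of $Q$, then:
\begin{itemize}
\item disjoint half-sides are at distance more than $100$;
\item the center of each generator is at distance more than $100$ from the other three arms;
\item the $10$-neighborhood of $\partial P_0$ has area less than $QM^2$.
\end{itemize}

\emph{Grid arms.}
Let $o'$ be a grid vertex nearest to $o$. For each generator $x$, let $\kappa_x$ be the corner of the cell at $\bar x$ that is nearest to $o'$.
Choose a monotone staircase $\sigma_x$ from $o'$ to $\kappa_x$ within distance $1$ of $[o',\kappa_x]$.
Starting from the single vertex $o'$, build a tree by adding the staircases one at a time, following each backward from $\kappa_x$ until it first meets the tree.
Let $\mu_x$ be the path from $o'$ to $\kappa_x$ in this tree.

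For a vertex $z$ of $\sigma_x$, the part of $\sigma_x$ before $z$ stays within distance $2$ of $[o',z]$.
By induction, after $j$ additions the tree path from $o'$ to any vertex $z$ stays within distance $2j$ of $[o',z]$.
Hence $\mu_x$ stays within distance $9$ of the arm of $x$.
In particular, $\mu_x$ agrees with $\sigma_x$ within distance $10$ of $\bar x$.

\emph{The grid drawing.}
Use $o'$ as the base point. The path of $x$ follows $\mu_x$, runs clockwise around the cell at $\bar x$ to the opposite corner, and then follows the image of $\mu_x$ under $x$ backward.
The path of $x^{-1}$ is the same, except that it passes the cell counterclockwise.
Let $\delta(V)$ be the chain of the drawing of a word $V$.
The drawings of $xx^{-1}$ and $x^{-1}x$ retrace themselves. So $\delta(V)$ depends only on the group element, and $\delta(VV')=\delta(V)+V\delta(V')$.
For a conjugate $y=VxV^{-1}$ of a generator, this gives
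\[
\delta(y)=\pi-y\pi+t,\qquad \pi=\delta(V)+V\mu_x,
\]
where $t$ runs clockwise along two sides of the cell at $\bar y$.
Consequently, each row of Table~\ref{tab:six} expresses
\[
\delta(W)=\sum_{j=1}^4 g_1\cdots g_{j-1}\,\delta(g_j)
\]
in the form required by Lemma~\ref{lem:conway} for $Z_i$.

\emph{Simplicity.}
The grid drawing of $W$ is closed, and passes in turn the cells at the midpoints $m_1,\dots,m_N$ of the sides of $P_0$; we read these indices cyclically.
Between $m_j$ and $m_{j+1}$ it runs in an image of the tree. After cancelling any backtracking, this part is a simple path $\omega_j$ within distance $9$ of the two half-sides between $m_j$ and $m_{j+1}$.

By the separation of disjoint half-sides, nonconsecutive paths $\omega_j$ are disjoint, the cells at the $m_j$ are disjoint, and the cell at $m_j$ meets only $\omega_{j-1}$ and $\omega_j$.
A common point of $\omega_{j-1}$ and $\omega_j$ would be within distance $9$ of both half-sides at $m_j$, and hence of $m_j$ itself.
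But there the two paths are staircases that leave opposite corners of the cell into opposite quadrants.
So $\delta(W)$ is the chain of a simple closed grid path. Let $P$ be the polyomino it bounds.

This path is homotopic to $\partial P_0$ within the $10$-neighborhood of $\partial P_0$. The two curves therefore have the same winding numbers outside that neighborhood.
It follows that the path is counterclockwise and that $\operatorname{area}(P)<3QM^2<4QM^2-2$.
Lemma~\ref{lem:conway} now applies to each $Z_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Choose $K$ so that $M\le Q^K$. We change the widths of the columns of cells.
The columns centered on $M\Z$ get width $h$, those centered on $M/2+M\Z$ get width $\alpha-h-(M-2)$, and all others keep width $1$.
This defines an odd increasing map $\varphi_\alpha\colon\R\to\R$, linear on each column, with $\varphi_\alpha(x+M)=\varphi_\alpha(x)+\alpha$.

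The homeomorphism $(x,y)\mapsto(\varphi_\alpha(x),\varphi_\beta(y))$ conjugates the half-turn about $(jM,kM)$ to the half-turn about $(j\alpha,k\beta)$, and sends the cell there to an $h\times h$ square.
So it carries the six tilings of Lemma~\ref{lem:grid} to tilings as in Lemma~\ref{lem:fold}, with $A=d_i\alpha$ and $B=Q\beta/d_i$.
All widths are positive integers, so the image of $P$ is a polyomino and the creases are grid lines.
Each box has area $2(AB-h^2)=2(Q\alpha\beta-h^2)$.
For real parameters, give every column not centered on $M\Z$ the width $(\alpha-h)/(M-1)$ instead, and treat the rows likewise.

Finally, the $d_i$ are distinct. So boxes $i\ne j$ can be congruent only if $d_i\alpha=Q\beta/d_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:box}]
With $\alpha=b+h$ and $\beta=(c+h)/Q$, the first box in \eqref{eq:boxes} has size $h\times b\times c$.

(1) Because the sum of the reciprocals of the primes diverges, the density of the integers having four distinct odd prime factors at most $T$ tends to $1$ as $T\to\infty$.
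If $c+h$ is such an integer, use these factors as $p,q,r,s$.
For fixed $T$ and $h$, the size and distinctness conditions of Lemma~\ref{lem:family} exclude only $O(X)$ pairs $(b,c)$.

(2) Let $h\le b\le c$ with $c\ge1155h$, and take $\{p,q,r,s\}=\{3,5,7,11\}$. Then $Q=1155$ and $\alpha,\beta>h$.
It remains to order the four primes so that $t=(c+h)/(b+h)$ is not a product $d_id_j$ with $i\ne j$.
Such a product is divisible by one, two, or three of the four primes, and if it is divisible by $s$ then it is divisible by $q$.
So there is nothing to do unless $t$ is an integer divisible by some but not all of the primes. In that case choose $s\mid t$ and $q\nmid t$.
\end{proof}

\section{Polyominoes of prescribed area}\label{sec:area}

Let $n=2m$. By Lemma~\ref{lem:family}, it suffices to solve
\begin{equation}\label{eq:goal}
m+h^2=Q\alpha\beta,\qquad 1\le h\le\alpha/2,\qquad \alpha\ge2Q^K,\qquad \beta\ge Q\alpha
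\end{equation}
in integers, where $Q$ is a product of four distinct odd primes.
The last inequality makes the boxes distinct, since $d_id_j<Q^2$.
Thus we need a square root $h$ of $-m$ modulo $Q\alpha$ that is smaller than the modulus by a factor $2Q$.
We find one by giving $\alpha$ many prime factors, so that the roots spread out.
This use of the Chinese remainder theorem goes back to Hooley~\cite{Hooley}; see also Kowalski and Soundararajan~\cite{KS}.

Call an odd prime $\ell$ \emph{split} if $-m$ is a nonzero square modulo $\ell$.
In this section $\pi(z)$ counts the primes up to $z$, and $\phi$ is Euler's function. For a large parameter $X$, put
\[
y=\exp\bigl((\log X)^{1/3}\bigr),\qquad Y=\exp\bigl((\log X)^{3/4}\bigr).
\]

\begin{lemma}\label{lem:root}
Let $X$ be sufficiently large and $m\ge Y^4$. Suppose that, for each $z\in\{y,y^6,Y\}$, there are at least $\pi(z)/3$ split primes up to $z$.
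Then \eqref{eq:goal} has a solution.
\end{lemma}

\begin{proof}
Choose distinct split primes $p,q,r,s\le y$, so that $Q\le y^4$.
Let $k=\lceil\log_2(10^4Q^2)\rceil=O(\log y)$. Choose distinct split primes $\ell_1,\dots,\ell_k$ in $(y^5,y^6]$, and let $R$ be their product.
For large $X$,
\begin{equation}\label{eq:sizes}
2Q^K\le y^{5k}\le R\le y^{6k}\le\sqrt Y,\qquad \sum_{i=1}^k\frac1{\ell_i}\le\frac1{4Q}.
\end{equation}

Call a vector $(t_1,\dots,t_k)$ with $t_i\in\Z/\ell_i\Z$ \emph{good} if every point of $\R/\Z$ is within distance $1/(2Q)$ of one of the sums $\sum_i\pm t_i/\ell_i$. Otherwise call it \emph{bad}.
We claim that at most $\phi(R)/100$ vectors are bad.

To see this, let $\xi_1,\dots,\xi_k$ be independent and uniform in $[0,1)$. Then $t_i=\lfloor\ell_i\xi_i\rfloor$ defines a uniformly random vector.
The $2^{k-1}$ sums $\xi_1\pm\xi_2\pm\dots\pm\xi_k$ are uniform and pairwise independent modulo $1$. Indeed, each is uniform given $\xi_2,\dots,\xi_k$, while the difference of two of them is uniform and does not involve $\xi_1$.
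Divide the circle into $4Q$ equal arcs. By Chebyshev's inequality, all the sums miss a given arc with probability at most $4Q/2^{k-1}$.
So they hit every arc, except with probability at most $32Q^2/2^k<1/200$.
When they hit every arc, the vector is good, because rounding moves each sum by at most $1/(4Q)$.
Since \eqref{eq:sizes} gives $\phi(R)\ge R/2$, the claim follows.

Fix a square root $\nu_i$ of $-m$ modulo each $\ell_i$. To a prime $\ell\nmid QR$ associate the vector given by
\[
t_i\equiv\nu_i\,(QR\ell/\ell_i)^{-1}\pmod{\ell_i}.
\]
It depends only on $\ell$ modulo $R$, and different classes give different vectors.
By the Brun--Titchmarsh inequality~\cite{MV}, each reduced class modulo $R$ contains at most $2Y/(\phi(R)\log(Y/R))$ primes up to $Y$.
Hence at most $Y/(25\log Y)$ primes up to $Y$ give bad vectors.
This is less than $\pi(Y)/3-k-4$, so some split prime $\ell\le Y$ with $\ell\nmid QR$ gives a good vector.

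Put $\alpha=R\ell$, and fix a square root $\nu$ of $-m$ modulo $Q\ell$.
For signs $\varepsilon_i=\pm1$, let $h$ satisfy $h\equiv\nu\pmod{Q\ell}$ and $h\equiv\varepsilon_i\nu_i\pmod{\ell_i}$ for all $i$.
Then $Q\alpha\mid m+h^2$, and
\[
\frac h{Q\alpha}\equiv\theta+\sum_{i=1}^k\frac{\varepsilon_it_i}{\ell_i}\pmod1,
\]
where $\theta$ does not depend on the signs.
Since the vector is good, some choice of signs gives a root with $|h|\le\alpha/2$.
This root is nonzero because $p\nmid m$, and we may take it positive.
Finally, $(Q\alpha)^2\le y^8Y^3\le m$, so $\beta=(m+h^2)/(Q\alpha)\ge Q\alpha$.
\end{proof}

It remains to supply the split primes.
Let $\chi$ be the quadratic character of $\mathbb{Q}(\sqrt{-m})$. It is primitive and nonprincipal, of conductor at most $4m$, and a prime $\ell\nmid2m$ is split exactly when $\chi(\ell)=1$.
If $m\le X$, then only $O(\log X)$ primes divide $2m$.
So for large $X$ and $Y^4\le m\le X$, Lemma~\ref{lem:root} applies whenever
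\begin{equation}\label{eq:char}
\Bigl|\sum_{\ell\le z,\ \ell\text{ prime}}\chi(\ell)\Bigr|\le\frac{\pi(z)}4\qquad\text{for each }z\in\{y,y^6,Y\}.
\end{equation}
We use the following result, known as the quasi-Riemann hypothesis. Any absolute constant less than $1$ in place of $7/8$ would serve.

\begin{theorem}[{\cite{QRH}; see also \cite[Corollary 14.1]{Liu}}]\label{th:qrh}
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:area}]
Take $X=m=n/2$. Then $m\ge Y^4$ when $n$ is large.
By Theorem~\ref{th:qrh} and the functional equation, the nontrivial zeros of the $L$-function of $\chi$ have real parts in $[1/8,7/8]$.
The truncated explicit formula \cite[Chapters 19--20]{Davenport} and partial summation therefore give
\[
\sum_{\ell\le z,\ \ell\text{ prime}}\chi(\ell)=O\bigl(z^{7/8}\log^2(mz)\bigr),
\]
with an absolute implied constant.
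For $z\ge y$ we have $\log m\le(\log z)^3$, so the sum is $O(z^{7/8}\log^6z)=o(\pi(z))$.
Thus \eqref{eq:char} holds for all large $m$, and Lemmas~\ref{lem:root} and~\ref{lem:family} give the polyomino.
\end{proof}

The next proposition records what classical tools give on their own. Its proof follows Linnik's idea of counting exceptional characters with the large sieve.

\begin{proposition}[independent of Theorem~\ref{th:qrh}]\label{pr:sieve}
For all but $X^{1/2+o(1)}$ positive integers $m\le X$, some polyomino of area $2m$ folds into six distinct boxes.
\end{proposition}

\begin{proof}
Let $T=4X$. The large sieve \cite[Theorem 7.13]{IK} gives
\[
\sum_\chi\Bigl|\sum_{i\le N}a_i\chi(i)\Bigr|^2\le(N+T^2)\sum_{i\le N}|a_i|^2,
\]
where $\chi$ ranges over the primitive characters of conductor at most $T$.
Fix $z\in\{y,y^6,Y\}$, and let $j=\lceil2\log T/\log z\rceil=O((\log X)^{2/3})$.
Apply the inequality to the $j$th power of the sum in \eqref{eq:char}, with $N=z^j\ge T^2$.
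Here $0\le a_i\le j^j$ and $\sum a_i=\pi(z)^j$.
So the number of characters that violate \eqref{eq:char} at $z$ is at most
\[
2z^jj^j\pi(z)^j\Bigl(\frac4{\pi(z)}\Bigr)^{2j}=2\Bigl(\frac{16jz}{\pi(z)}\Bigr)^j=\bigl(O(\log X)\bigr)^j=X^{o(1)}.
\]
The character determines the square-free part of $m$, and so accounts for at most $\sqrt X$ values of $m$.
There are only $X^{o(1)}$ further values with $m<Y^4$.
\end{proof}

\section{Concluding Remarks}

For each $k\le6$, we have shown that a sufficiently large integer is the area of a common polyomino net of $k$ distinct boxes if and only if it is even.

Our results concern large areas. We have not computed the threshold in Theorem~\ref{th:area}, and we do not lower the areas $178$ and $358$ of~\cite{DSSSTU}.
Finding the finitely many missing areas, and in particular the minimum area for $3\le k\le6$, is left open.

We also do not reach seven boxes. Within this approach, one would need a word with seven factorizations that can still be drawn as a simple polygon, and whose seven lattices are distinct and rectangular in one basis.
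Finally, Theorem~\ref{th:box} covers only elongated boxes. It would be interesting to know whether every box, the cube included, shares a net with five others.

\end{document}
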